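\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Which extensions of General Relativity can quantum interference
tell apart when the source is unknown?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loss of visibility that time dilation induces in a superposed quantum
clock has been proposed as a way of discriminating among generalized
quadratic theories of gravity. That proposal assumes a point source of
known mass. We treat an arbitrary, unknown, non-negative mass distribution
and solve the discrimination problem in the static linearized regime, for
a class of theories that contains the local, Lee-Wick and standard
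ghost-free nonlocal models. Two theories can produce the same potential in
an empty laboratory if and only if their response functions obey
$A=Q\tilde A+S$, where $Q$ and $S$ are rational and regular on the
non-positive real axis and $Q$ is positive there. In that case we construct
the sources that realize the degeneracy. In all other cases a single
two-arm interferometer separates the theories uniformly over all sources in
a given region and mass range, and we characterize the optimal proper-time
gap. For ghost-free nonlocal gravity, time dilation in any small region
outside the matter fixes both form factors and the whole mass
distribution. For local theories with $n$ distinct real masses it leaves
exactly $2^{\lfloor n/2\rfloor}$ candidates. A pair of complex masses can
be hidden completely, and we find the smallest source that does so.
\end{abstract}

\maketitle

\section{Introduction}

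General Relativity (GR) agrees with every precision test performed so
far~\cite{Will}, but its singularities and its ultraviolet behavior
motivate the study of actions that are quadratic in the curvature. These
include Stelle's renormalizable theory~\cite{Stelle}, polynomial models
with real~\cite{Asorey} or complex~\cite{LeeWick} masses, and nonlocal
models whose propagator has no additional
poles~\cite{Kuzmin,Tomboulis,Modesto,Biswas}.

Quantum interference offers one way of probing them. A clock superposed
along two paths with different proper times loses interferometric
visibility~\cite{Zych}, an effect for which relativistic treatments of
guided motion are now available~\cite{Roura,Mieling}. Buoninfante, Lambiase
and Petruzziello~\cite{BLP} computed the visibility in four quadratic models
and suggested that it can discriminate among the extensions of GR. More
recently, Lobo {\it et al.}~\cite{Lobo} applied quantum state
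discrimination to clocks in post-Newtonian metrics. Both works take the
source of the field to be known.

The interior of a source such as the Earth is, however, only partly known,
and its mass is inferred from the very field under test. This difficulty
has been examined for geophysical tests of Newton's law~\cite{Parker} and
for a Yukawa force in geodesy~\cite{Berge}. The established
source-independent method is Paik's null test~\cite{Paik}, which checks
whether the potential is harmonic in vacuum. It can exclude GR, but it does
not decide between two modified theories, nor does it say when a modified
theory can evade detection. On the mathematical side, it is well known that
densities of the form $\nabla^2\chi$ are invisible in Newtonian
gravimetry~\cite{Yurtsever}, and a force law can be reconstructed for
certain known densities~\cite{Rodrigo}. We are not aware of a
classification in which both the theory and the source are unknown.

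In this paper we provide such a classification. We obtain a necessary and
sufficient condition for two quadratic theories to be distinguishable
whatever the source, and we show that one visibility measurement of finite
precision is then enough. The suggestion of Ref.~\cite{BLP} is thereby
proved, for arbitrary sources, for three of the four models considered
there, and all the exceptions within our class are identified.

The paper is organized as follows. In Sec.~\ref{sec:setup} we describe the
interferometer and the class of theories. In Sec.~\ref{sec:criterion} we
prove the criterion and construct the discriminating interferometer.
Section~\ref{sec:models} applies the result to the main families of models,
and Sec.~\ref{sec:discussion} compares it with Ref.~\cite{BLP} and gives
explicit signals. Section~\ref{sec:conclusion} contains our conclusions.
Three lemmas are proved in Appendices~\ref{app:A} and~\ref{app:B}.

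The gravitational field is classical, static and linearized throughout. We
use the signature $(-,+,+,+)$, and the masses of gravitational modes are
inverse lengths.

\section{Quantum clocks in the field of an unknown source}\label{sec:setup}

\subsection{Interferometric visibility}

Consider the metric
\begin{equation}
ds^2=-\Big(1+\frac{2\Phi}{c^2}\Big)c^2dt^2
+\Big(1-\frac{2\Psi}{c^2}\Big)d\vec x^{\,2}.
\end{equation}
A two-level clock with energy gap $\Delta E$ is prepared in an equal
superposition of its levels and guided slowly along two paths
$\vec x_{1,2}(t)$ for a time $T$. To order $c^{-2}$ the proper times differ
by
\begin{equation}
\Delta\tau=\frac1{c^2}\int_0^T\!dt
\Big[\Phi(\vec x_1)-\Phi(\vec x_2)-\frac{v_1^2-v_2^2}{2}\Big],
\label{tau}
\end{equation}
and the visibility is~\cite{Zych,BLP}
\begin{equation}
\mathcal V=\Big|\cos\Big(\frac{\Delta E\,\Delta\tau}{2\hbar}
+\frac\theta2\Big)\Big|.\label{vis}
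\end{equation}
Here we have allowed a known phase $\theta$ to be applied between the clock
levels in one arm.

By a \emph{source} we mean any nonzero, non-negative, finite mass
distribution $\rho$ of compact support. Point masses and thin shells are
allowed. The paths lie in a \emph{laboratory} $U$, a closed ball of
positive radius that is disjoint from the support of every source under
consideration. Matter may surround the laboratory.

Potentials that differ by a constant in $U$ give the same forces, phase
shifts and visibilities at this order. The most that interferometry in $U$
can reveal is therefore $\Phi|_U$ up to a constant.

\subsection{Generalized quadratic gravity}

We use the action of Ref.~\cite{BLP},
\begin{align}
I=\frac{1}{2\kappa^2}\int d^4x\sqrt{-g}\,\Big[\mathcal R
&+\tfrac12\mathcal R F_1(\Box)\mathcal R\nonumber\\
&+\tfrac12\mathcal R_{\mu\nu}F_2(\Box)\mathcal R^{\mu\nu}\Big].
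\end{align}
With $z=\vec k^{\,2}$, the spin-2 and spin-0 sectors are governed by
\begin{align}
f_2(z)&=1-\tfrac z2F_2(-z),\nonumber\\
f_0(z)&=1+z\,[3F_1(-z)+F_2(-z)].
\end{align}
The potential $\Phi=\Phi_A[\rho]$ of a static pressureless source has the
Fourier transform~\cite{BLP,Giacchini}
\begin{equation}
\hat\Phi=-4\pi G\,\frac{A(z)}{z}\,\hat\rho,\qquad
A=\frac{4}{3f_2}-\frac{1}{3f_0}.\label{A}
\end{equation}
We call $A$ the \emph{response function}. GR has $A=1$. The combinations
$(\Phi+\Psi)/2$ and $2\Psi-\Phi$ are given by the same formula with
responses $1/f_2$ and $1/f_0$.

We consider theories with finitely many poles, none of them tachyonic:
\begin{equation}
f_s=P_s\,e^{H_s},\qquad s=0,2.\label{class}
\end{equation}
Here $P_s$ is a real rational function without zeros on $[0,\infty)$, and
$H_s$ is a real entire function with $H_s(0)=0$. We also require that each
exponent satisfy
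\begin{equation}
e^{-H(z)}=q_H(z)+O(e^{-\epsilon\sqrt z}),\qquad z\to+\infty,\label{UV}
\end{equation}
for some $\epsilon>0$ and some rational $q_H$, possibly zero.

Condition~\eqref{UV} holds for $H=0$ and for polynomials with positive
leading coefficient. It also holds for the asymptotically polynomial form
factors~\cite{Kuzmin,Tomboulis,Modesto}
\[
H=\nu\int_0^{p(z)}\frac{1-e^{-u}}{u}\,du,\qquad \nu>0,
\]
where $p\to+\infty$ is a polynomial with $p(0)=0$ and $p^\nu$ is a
polynomial for large $z$. All four models of Ref.~\cite{BLP} belong to this
class.

Collecting terms with equal exponents, we can write
\begin{equation}
A=R+\sum_{H\neq0}R_H\,e^{-H}.\label{decomp}
\end{equation}
The sum is finite, and $R$ and $R_H$ are real rational functions without
poles on $[0,\infty)$. We set $R_H=0$ if $H$ does not occur. The results of
the next Section hold for any response of the form~\eqref{decomp} whose
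exponents obey Eq.~\eqref{UV}. Quantities belonging to a second theory carry
a tilde.

\section{Source-independent discrimination}\label{sec:criterion}

\subsection{Three lemmas}

The first lemma says that no nonlocal term of Eq.~\eqref{decomp} can be
compensated by the other terms, even in a small region. It is similar in
spirit to the entanglement principle for fractional
Laplacians~\cite{entanglement}, although the operators and the proof are
different.

\begin{lemma}\label{lem:nonlocal}
If $\Phi_A[\rho]-\Phi_{\tilde A}[\sigma]$ is harmonic inside a laboratory,
then for every $H\neq0$
\begin{equation}
R_H(\vec k^{\,2})\,\hat\rho(\vec k)
=\tilde R_H(\vec k^{\,2})\,\hat\sigma(\vec k).\label{termwise}
\end{equation}
\end{lemma}

The second lemma concerns the rational term. For a source that vanishes near
the origin, define
\begin{equation}
Y_\rho(\zeta)=\int\frac{e^{-|\vec y|\sqrt{-\zeta}}}{|\vec y|}\,
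d\rho(\vec y),\qquad \zeta\in\mathbb C\setminus[0,\infty),
\end{equation}
with ${\rm Re}\sqrt{-\zeta}>0$. This function is holomorphic, and it is
strictly positive for $\zeta<0$.

\begin{lemma}\label{lem:rational}
Let $\rho$ and $\sigma$ be spherically symmetric sources that vanish near
the origin. If $\Phi_R[\rho]-\Phi_{\tilde R}[\sigma]$ is constant near the
origin, then $RY_\rho-\tilde RY_\sigma$ has no poles in
$\mathbb C\setminus[0,\infty)$.
\end{lemma}

The third lemma allows us to build degeneracies without negative mass.

\begin{lemma}\label{lem:positive}
Let $P$ be a real polynomial that is positive on $(-\infty,0]$. There is a
spherically symmetric source $w$ such that $P(-\nabla^2)w$ is also a source.
\end{lemma}

We shall also use \emph{positive interpolation}. Suppose that real Taylor
polynomials with positive constant terms are prescribed at finitely many
real points. Then they are realized by a polynomial that is positive on
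$\mathbb R$. To see this, let $Q_0$ be any real interpolant, and let $W$ be a
real polynomial vanishing exactly at those points, to high order. Near the
points $Q_0>0$, and away from them $Q_0/W^2$ is bounded. Hence
$Q_0+\lambda W^2$ works for large $\lambda$.

\subsection{The criterion}

We call two responses \emph{equivalent}, $A\sim\tilde A$, if
\begin{equation}
A=Q\tilde A+S,\label{criterion}
\end{equation}
where $Q$ and $S$ are real rational functions without poles on
$(-\infty,0]$, and $Q>0$ on that half-line. This is an equivalence relation,
and it can be checked directly on the form factors.

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{itemize}
\item[(a)] For some sources $\rho,\sigma$, the difference
$\Phi_A[\rho]-\Phi_{\tilde A}[\sigma]$ is constant in a laboratory.
\item[(b)] For some sources $\rho,\sigma$, this difference is harmonic
inside a laboratory.
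\item[(c)] $A\sim\tilde A$.
\end{itemize}
When (c) holds, the laboratory in (a) can be prescribed and the sources can
be taken smooth. If $S(0)=0$, there are also sources with masses
$M_\sigma=Q(0)M_\rho$ whose potentials coincide everywhere outside a ball.
\end{theorem}

\begin{proof}
Clearly (a) implies (b).

Assume (b). Put the origin at the center of $U$ and average both sources
over rotations. They remain sources, and the difference of the potentials
becomes radial and harmonic in $U$, hence constant. The Fourier transforms
are now entire functions of $z$, for instance
\begin{equation}
\hat\rho(z)=\int\frac{\sin(|\vec y|\sqrt z)}{|\vec y|\sqrt z}\,
d\rho(\vec y),\label{radialFT}
\end{equation}
and they are strictly positive on $(-\infty,0]$.

Suppose first that both responses are rational. By
Lemma~\ref{lem:rational}, $A-(Y_\sigma/Y_\rho)\tilde A$ is regular on the
negative axis. Choose a positive polynomial $Q$ that agrees with
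$Y_\sigma/Y_\rho$ at each negative pole of $\tilde A$, to the order of that
pole. Then $S=A-Q\tilde A$ is regular on the negative axis. It is also
regular at zero, so (c) holds.

Suppose instead that some $H\neq0$ occurs in one of the responses. By
Lemma~\ref{lem:nonlocal}, the same exponents occur in both, and for each of
them
\begin{equation}
\frac{R_H}{\tilde R_H}=\frac{\hat\sigma}{\hat\rho}=:Q .
\end{equation}
Thus $Q$ is rational, and it is finite and positive on $(-\infty,0]$.
Moreover $S=A-Q\tilde A=R-Q\tilde R$ is rational and regular at zero.

It remains to exclude negative poles of $S$. Write $Q=Q_1/Q_2$ with
polynomials $Q_i$, so that $Q_2(-\nabla^2)\sigma=Q_1(-\nabla^2)\rho$. Pair
this identity with $e^{-r\sqrt{-\zeta}}/r$, which near both supports is a
smooth eigenfunction of $-\nabla^2$ with eigenvalue $\zeta$. The result is
$Y_\sigma=QY_\rho$. By Eq.~\eqref{termwise} the nonlocal parts of the two
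potentials cancel everywhere, so Lemma~\ref{lem:rational} applies to $R$ and
$\tilde R$. It shows that
\[
RY_\rho-\tilde RY_\sigma=SY_\rho
\]
has no negative poles. Since $Y_\rho>0$ on the negative axis, (c) follows.

Finally, assume (c). Write $Q=Q_1/Q_2$ and $S=S_1/S_2$ with real
polynomials, where $Q_1,Q_2,S_2$ are positive on $(-\infty,0]$. Let $w_i$ be
the source given by Lemma~\ref{lem:positive} for $Q_iS_2$. Let $\eta$ be any
smooth, spherically symmetric source, and put $w=w_1*w_2*\eta$. Then
\begin{equation}
\rho=(Q_2S_2)(-\nabla^2)\,w,\qquad \sigma=(Q_1S_2)(-\nabla^2)\,w
\end{equation}
are convolutions of sources with $\eta$, and hence smooth sources. They
satisfy $M_\sigma=Q(0)M_\rho$ and
\begin{equation}
A\hat\rho-\tilde A\hat\sigma=Q_2S_1\hat w .
\end{equation}
The difference of the potentials is therefore the ordinary Newtonian
potential of the radial function $(Q_2S_1)(-\nabla^2)w$.

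If $\eta$ is supported in a sufficiently distant shell centered on $U$,
then $w$ vanishes near $U$, and Newton's shell theorem gives (a). If
$S(0)=0$, the radial function has zero integral. Its potential then vanishes
outside any centered ball containing its support, for every $\eta$.
\end{proof}

\subsection{A single interferometer suffices}

Theorem~\ref{thm:main} refers to exact knowledge of $\Phi$ throughout $U$.
We now reduce it to one measurement of finite precision.

Fix $U$, a nonempty compact region $\mathcal K$ disjoint from it, and masses
$0<M_-\le M_+$. Let $\mathcal M$ be the set of all sources supported in
$\mathcal K$ with mass in $[M_-,M_+]$. With $\osc u=\max_Uu-\min_Uu$, define
\begin{equation}
d=\inf_{\rho,\sigma\in\mathcal M}
\osc\big(\Phi_A[\rho]-\Phi_{\tilde A}[\sigma]\big).\label{d}
\end{equation}

\begin{theorem}\label{thm:single}
One has $d>0$ for every choice of $U,\mathcal K,M_\pm$ if and only if
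$A\not\sim\tilde A$. For $0<\varepsilon<d$ there is a two-arm interferometer
in $U$, with finitely many holding sites and some duration $T$, such that
\begin{equation}
\Delta\tau_A[\rho]-\Delta\tau_{\tilde A}[\sigma]\ge
\frac{(d-\varepsilon)\,T}{c^2}\label{gap}
\end{equation}
for all $\rho,\sigma\in\mathcal M$. No pair of paths in $U$ guarantees a gap
larger than $dT/c^2$. For $\theta=\pi/2$ and sufficiently small $\Delta E$,
\begin{equation}
\mathcal V^2_{\tilde A}[\sigma]-\mathcal V^2_A[\rho]\ge
\frac{\Delta E\,(d-\varepsilon)\,T}{4\hbar c^2}\label{visgap}
\end{equation}
for all $\rho,\sigma\in\mathcal M$.
\end{theorem}

\begin{proof}
The set $\mathcal M$ is convex and weak-$*$ compact. The point-mass
potential is smooth away from the mass (Appendix~\ref{app:A}), and so it is
uniformly continuous on $U\times\mathcal K$. The differences in
Eq.~\eqref{d} therefore form a compact convex set $\mathcal C$ in the Banach
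space $C(U)/\mathbb R$ with norm $\osc$. In particular the infimum is
attained, and the first claim follows from Theorem~\ref{thm:main}. Inserting
a minimizing pair in Eq.~\eqref{tau} gives the upper bound $dT/c^2$.

Let $d>0$. By the Hahn-Banach theorem there is a linear functional of norm
one that is at least $d$ on $\mathcal C$. It is a signed measure of total
mass zero. Its total variation is $2$, because
$\osc u=2\inf_{\lambda\in\mathbb R}\|u-\lambda\|_\infty$. Hence it is a
difference $\mu_1-\mu_2$ of probability measures. Since $\mathcal C$ is
equicontinuous, we may replace these by finitely supported probability
measures such that
\[
\int u\,d(\mu_1-\mu_2)\ge d-\varepsilon/2\qquad(u\in\mathcal C).
\]

Let arm $i$ start from the beam splitter, visit the points carrying $\mu_i$,
and return. Each arm spends a fixed time $T_0$ in transit. It divides the
remaining time $T-T_0$ among its sites according to $\mu_i$. The kinetic
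terms cancel on the left of Eq.~\eqref{gap}, which is therefore at least
\[
c^{-2}\Big[(T-T_0)(d-\varepsilon/2)-T_0\max_{u\in\mathcal C}\osc u\Big].
\]
This proves Eq.~\eqref{gap} for large $T$.

For $\theta=\pi/2$, Eq.~\eqref{vis} reads $\mathcal V^2=(1-\sin x)/2$ with
$x=\Delta E\Delta\tau/\hbar$. Choose $\Delta E$ so that $|x|\le\pi/3$ on
$\mathcal M$ in both theories. Then $d\mathcal V^2/dx\le-1/4$, and
Eq.~\eqref{visgap} follows.
\end{proof}

Thus, for inequivalent theories, one threshold on the visibility decides
between them without any model of the source beyond the bounds defining
$\mathcal M$.

\section{Classification of extended theories of gravity}\label{sec:models}

\subsection{Ghost-free nonlocal gravity}

Let $f_s=e^{H_s}$. Although $\Phi$ contains only one combination of the two
form factors, it determines both.

\begin{corollary}\label{cor:nonlocal}
Two distinct theories of this type are inequivalent, except for the pairs
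$(H_0,H_2)=(0,H)$ and $(H,H)$. In a laboratory that is not enclosed by
matter, $\Phi$ up to a constant determines $H_0$ and $H_2$ among these
theories without exception. Unless the theory is GR, it also determines the
source.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and its proof, equivalent theories have the same
nonzero exponents, and their coefficients $R_H$, here constants, differ by a
positive factor. If there are two such exponents, the coefficients are $4/3$
for spin 2 and $-1/3$ for spin 0, so the signs identify the sectors. If
there is one, its coefficient is $-1/3$, $4/3$ or $1$, for
$(H_0,H_2)=(H,0)$, $(0,H)$ or $(H,H)$ respectively. Only the last two are
equivalent, with $Q=4/3$ and $S=-1/3$.

For that pair, Lemma~\ref{lem:nonlocal} forces $\sigma=4\rho/3$. The
potentials then differ by $-1/3$ times the Newtonian potential of $\rho$.
The latter is analytic in vacuum, is strictly negative, and tends to zero at
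infinity. It cannot be constant on a ball in the unbounded component of the
vacuum region. Finally, if $A=\tilde A$ contains a nonlocal term,
Eq.~\eqref{termwise} gives $\rho=\sigma$.
\end{proof}

\subsection{Local higher-derivative gravity}

Let $f_s$ be polynomials with $f_s(0)=1$. Define the \emph{signed spectrum}
as the list of negative poles of $A$, together with their orders and the
signs of their leading Laurent coefficients.

\begin{corollary}\label{cor:local}
Two local theories are equivalent if and only if they have the same signed
spectrum. They then admit sources of equal mass with the same exterior
potential. Among the theories whose massive modes are real, simple and
mutually distinct, the equivalence class of a theory with $n$ such modes has
exactly $2^{\lfloor n/2\rfloor}$ members.
\end{corollary}

\begin{proof}
Equation~\eqref{criterion} preserves the signed spectrum. Conversely, if the
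signed spectra agree, $A/\tilde A$ is regular and positive at each negative
pole. Interpolate it there, to the order of the pole, by a positive
polynomial $Q$ with $Q(0)=1$. This gives Eq.~\eqref{criterion} with
$S(0)=0$.

Now order the masses as $m_1<\dots<m_n$. Partial fractions give the familiar
point-mass potential $-(GM/r)(1+\sum_i\gamma_ie^{-m_ir})$~\cite{MNS}, with
\begin{equation}
\gamma_i=c_s\prod_{j\neq i}\Big(1-\frac{m_i^2}{m_j^2}\Big)^{-1},\quad
c_0=\frac13,\quad c_2=-\frac43 .
\end{equation}
The product runs over the other modes with the same spin $s$ as mode $i$.
Let $n_s$ count the lighter modes of spin $s$, so that $n_0+n_2=i-1$. The
sign of $\gamma_i$ is $(-1)^{n_0}$ for spin 0 and $-(-1)^{n_2}$ for spin 2.

For odd $i$ these two signs are opposite, so exactly one spin produces a
prescribed sign. For even $i$ they are equal, and both are opposite to the
sign of $\gamma_{i-1}$. Every sign pattern that occurs is therefore
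reproduced by one choice of spin at each odd step and by either choice at
each even step.
\end{proof}

For example, Stelle gravity has $f_s=1+z/m_s^2$. When $m_0<m_2$, it is
equivalent to the sixth-order theory
\begin{equation}
f_2=1,\qquad f_0=(1+z/m_0^2)(1+z/m_2^2),
\end{equation}
which has no massive spin-2 mode. Without information on the source, slow
clocks cannot in general establish the spin of Stelle's ghost.

The second metric potential removes this ambiguity. Suppose that
$\nabla^2\Psi$, which is proportional to the spatial scalar curvature, is
also known in $U$ from some other measurement. Then
Lemma~\ref{lem:nonlocal} and Theorem~\ref{thm:main}(b) apply separately to
the responses $1/f_0$ and $1/f_2$. They fix each $H_s$ and the negative
zeros of each $P_s$, with multiplicities. The two potentials together thus
distinguish all theories~\eqref{class} in which the $P_s$ are polynomials
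with real zeros and $P_s(0)=1$.

\subsection{Lee-Wick gravity}

By Eq.~\eqref{criterion}, a theory is equivalent to GR exactly when $A$ is
rational and has no negative poles. This includes every local theory whose
squared masses are all non-real. The simplest case is
\begin{equation}
f_0=f_2=P=(1+z/m^2)(1+z/\bar m^2),\label{LW}
\end{equation}
with $m=a+ib$ and $a,b>0$. Let $r_*$ be the solution of
\begin{equation}
\frac{\tan br_*}{b}=\frac{\tanh ar_*}{a},\qquad
\pi<br_*<\frac{3\pi}2 .\label{rstar}
\end{equation}

\begin{corollary}\label{cor:LW}
In the theory~\eqref{LW}, a closed ball of radius $r_0$ contains a source
whose potential is harmonic outside the ball if and only if $r_0\ge r_*$.
The exterior potentials can then be made exactly $\Phi=\Psi=-GM/r$.
\end{corollary}

\begin{proof}
Appendix~\ref{app:B} gives a radial source $w$, supported in $r\le r_*$,
such that $\rho=P(-\nabla^2)w$ is a source. Both potentials of $\rho$ equal
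the Newtonian potential of $w$, and the two masses agree. This proves
sufficiency.

For necessity, average the source over rotations. Its exterior potential
becomes
\[
-\frac Gr\Big[M+2\,{\rm Re}\big(\gamma\,\hat\rho(-m^2)e^{-mr}\big)\Big],
\]
where $\gamma\ne0$ is the residue of $A/z$ at $-m^2$. This is harmonic only
if $\hat\rho(-m^2)=0$. By Eq.~\eqref{radialFT},
\[
{\rm Im}\,\hat\rho(-m^2)=\int\frac{v(r)}{r}\,d\rho,\qquad
v(r)={\rm Im}\,\frac{\sinh mr}{m}.
\]
Appendix~\ref{app:B} shows that $v>0$ on $(0,r_*)$. If $r_0<r_*$, the source
must therefore sit at the origin, and then $\hat\rho(-m^2)=M\neq0$.
\end{proof}

Such a source passes Paik's null test exactly, at every exterior point.

\section{Discussion \& experimental implications}\label{sec:discussion}

The interferometer of Ref.~\cite{BLP} holds its arms at two nearby heights
and measures only the local acceleration. Any two theories with attractive
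fields agree on this number after a rescaling of the source mass, so the
model dependence found there relies on knowing the source. For the same four
models, Theorems~\ref{thm:main} and~\ref{thm:single} give the following
source-independent conclusions.
\begin{itemize}
\item $\mathcal R^2$-gravity has one attractive pole, at $z=-m_0^2$.
\item Stelle gravity has an attractive pole at $-m_0^2$ and a repulsive one
at $-m_2^2$. They merge into one repulsive pole if $m_0=m_2$.
\item Analytic nonlocal gravity has $A=e^{-\ell^2z}$, and its exponent is an
invariant of the equivalence class.
\item The non-analytic model $F_1=\alpha/\Box$, $F_2=0$ has the constant
response $A=(1-4\alpha)/(1-3\alpha)$. It is equivalent to GR.
\end{itemize}
Hence GR and the first three models are pairwise distinguishable, and so are
any two different parameter values within one of these models. In the
fourth model, a small $\alpha$ only rescales $GM$ in $\Phi$. It cannot be
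bounded by using a value of $GM$ that was itself inferred from $\Phi$.

In simple cases the gap can be bounded explicitly. Hold arm 2 at the center
of $U$, and let arm 1 sample uniformly a concentric sphere of radius $h$ in
$U$. This is a limit of the holding patterns used above, and it is an
integrated form of Paik's test. Let the source have mass $M$ and lie within
a distance $D$ of the center. Neglecting transit, GR gives $\Delta\tau=0$.
In $\mathcal R^2$-gravity, Eq.~\eqref{cavity} gives
\begin{align}
\Delta\tau&=-\frac{GT}{3c^2}\,Y_\rho(-m_0^2)
\Big(\frac{\sinh m_0h}{m_0h}-1\Big)\nonumber\\
&\le-\frac{GMT\,m_0^2h^2}{18\,c^2D}\,e^{-m_0D}.\label{exR2}
\end{align}
The ratio of the signals at two radii is independent of the source. For
$A=e^{-\ell^2z}$ we have instead
\[
\nabla^2\Phi=\frac{4\pi G}{(4\pi\ell^2)^{3/2}}
\int e^{-|\vec x-\vec y|^2/4\ell^2}d\rho(\vec y).
\]
The spherical mean of $\Phi$ exceeds its central value by at least $h^2/6$
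times the minimum of $\nabla^2\Phi$ in the ball. Therefore
\begin{equation}
\Delta\tau\ge\frac{GMT\,h^2}{12\sqrt\pi\,c^2\ell^3}\,
e^{-(D+h)^2/4\ell^2}.\label{exNL}
\end{equation}
The two models thus give opposite signs for every source.

These signals are very small. Torsion balances already restrict a Yukawa
force of gravitational strength to ranges below about
$40\,\mu$m~\cite{Lee}, and we claim no new experimental bound. Likewise, the
recovery of the source in Corollary~\ref{cor:nonlocal} is a uniqueness
statement, for which we give no stability estimate. The degeneracies, on the
other hand, are exact in the linearized theory. They apply to any apparatus
that responds only to $\Phi$ in vacuum, as long as the source is otherwise
unknown.

\section{Concluding remarks \& outlook}\label{sec:conclusion}

We have determined which theories in the class defined by
Eqs.~\eqref{class} and~\eqref{UV} can be distinguished by clock interference
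when the source is unknown. The nonlocal exponents in the response function
and its signed real spectrum cannot be imitated by rearranging positive
mass. In local theories, the complex poles and the magnitudes of the Yukawa
couplings can. Whenever two theories are inequivalent, one two-arm
interferometer separates them, and the best guaranteed rate at which their
proper-time predictions separate is $d/c^2$.

Two questions remain open. The first is to estimate $d$ for general pairs of
theories, in particular under an upper bound on the density. The second is
to find which degeneracies survive for moving sources or at second order in
$G$.

\appendix

\section{Separation of nonlocal and rational terms}\label{app:A}

Write $\Phi_A[\rho]=-G\,K_A*\rho$, where $K_A$ is the tempered distribution
with Fourier transform $4\pi A(k^2)/k^2$. Let $L$ be the product of the
denominators of all the functions $R$, $R_H$ and $q_H$ of both theories. By
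Eq.~\eqref{UV},
\begin{equation}
LA=\Pi+E,
\end{equation}
where $\Pi$ is a polynomial and $E$ is entire, with
$E(k^2)=O(e^{-\epsilon'k})$ as $k\to+\infty$ for some $\epsilon'>0$.

The inverse Fourier transform $\mathcal E$ of $E(k^2)$ extends
holomorphically to $|{\rm Im}\,\vec x|<\epsilon'$. Hence $\mathcal E$ and
$\mathcal E*\rho$ are real analytic on all of $\mathbb R^3$. Moreover,
\begin{equation}
-\nabla^2L(-\nabla^2)K_A=4\pi\big[\Pi(-\nabla^2)\delta^{(3)}
+\mathcal E\big].\label{elliptic}
\end{equation}
The operator on the left is elliptic, so $K_A$ is smooth away from the
origin.

We use the following form of Borel's theorem~\cite{Borel}. Let $u_j$ and
$g_j$ be finitely many entire functions with $\sum_ju_je^{g_j}\equiv0$. If
the order of every $u_j$ is smaller than the order of every $e^{g_i-g_l}$
with $i\ne l$, then all $u_j$ vanish identically.

\begin{proof}[Proof of Lemma~\ref{lem:nonlocal}]
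Apply the operator in Eq.~\eqref{elliptic} to the difference of the
potentials. The contact terms vanish in $U$, so
$\mathcal E*\rho=\tilde{\mathcal E}*\sigma$ there. By analyticity this holds
everywhere, and thus
\[
(LA-\Pi)\hat\rho=(L\tilde A-\tilde\Pi)\hat\sigma .
\]
Put $\vec k=\lambda\vec n$, with $\vec n$ a real unit vector, and continue to
complex $\lambda$. We obtain
\begin{align}
&(LR-\Pi)\hat\rho-(L\tilde R-\tilde\Pi)\hat\sigma\nonumber\\
&\quad+\sum_{H\ne0}L\big(R_H\hat\rho-\tilde R_H\hat\sigma\big)
e^{-H(\lambda^2)}=0 .
\end{align}
We regard the first line as the coefficient of $e^0$. Because the sources
have compact support, all coefficients are entire functions of $\lambda$ of
order at most one. The difference of any two exponents is a nonconstant even
entire function, so its exponential has order at least two. By Borel's
theorem every coefficient vanishes. Since $\vec n$ is arbitrary,
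Eq.~\eqref{termwise} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rational}]
Up to a polynomial, which produces only contact terms, $R(z)/z$ equals
\[
\frac{R(0)}z+\sum_{\zeta_0}\Res_{\zeta=\zeta_0}
\frac{R(\zeta)}{\zeta\,(z-\zeta)},
\]
where $\zeta_0$ runs over the poles of $R$. The inverse transform of
$4\pi/(k^2-\zeta)$ is $e^{-r\sqrt{-\zeta}}/r$. Averaged over source points
at radius $r'$ and evaluated at radius $r<r'$, this kernel becomes
\[
j(\zeta,r)\,\frac{e^{-r'\sqrt{-\zeta}}}{r'},\qquad
j(\zeta,r)=\frac{\sinh(r\sqrt{-\zeta})}{r\sqrt{-\zeta}} .
\]
In any empty ball around the origin we therefore have
\begin{align}
-\frac{\Phi_R[\rho](r)}{G}={}&R(0)\int\frac{d\rho(\vec y)}{|\vec y|}
\nonumber\\
&+\sum_{\zeta_0}\Res_{\zeta=\zeta_0}
\frac{R(\zeta)Y_\rho(\zeta)}{\zeta}\,j(\zeta,r).\label{cavity}
\end{align}

Now $-\nabla^2j=\zeta j$ and $j(\zeta,0)=1$. For any polynomial $W$, apply
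$-\nabla^2W(-\nabla^2)$ to the constant difference of the potentials and set
$r=0$. This gives
\begin{equation}
\sum_{\zeta_0}\Res_{\zeta=\zeta_0}
W\,\big(RY_\rho-\tilde RY_\sigma\big)=0,
\end{equation}
with the sum over the poles of $R$ and $\tilde R$. The Taylor coefficients
of $W$ at these points can be prescribed independently to any finite order.
Hence every principal part vanishes.
\end{proof}

\section{Construction of positive sources}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
For a constant $P$ any radial source works. If $w_1$ and $w_2$ work for two
polynomials, then $w_1*w_2$ works for their product. It is therefore enough
to treat the two types of irreducible real factor. Below, $w$ is set to zero
outside the stated ball, and we use $\nabla^2(u/r)=u''/r$ for $r>0$.

For $P=k_0^2-z$ with $k_0>0$, take $w=\sin(k_0r)/r$ on
$r\le r_1=\pi/k_0$. Then $w\ge0$ and
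\begin{equation}
(\nabla^2+k_0^2)\,w=\frac{k_0}{r_1}\,\delta(r-r_1)\ge0 .
\end{equation}

For $P=(z+m^2)(z+\bar m^2)$, with $m=a+ib$ and $a,b>0$, consider
\begin{equation}
v(r)={\rm Im}\,\frac{\sinh mr}{m},\qquad v'(r)=\sinh ar\,\sin br .
\end{equation}
Explicitly,
\[
|m|^2v(r)=a\cosh ar\sin br-b\sinh ar\cos br .
\]
The function $v$ starts at zero, increases on $(0,\pi/b)$, decreases on
$(\pi/b,2\pi/b)$, and is negative at $3\pi/2b$. Its first positive zero is
thus the unique solution $r_*$ of Eq.~\eqref{rstar}.

Set $u(r)=v(r_*-r)$ and $w=u/r\ge0$ on $r\le r_*$. For $0<r<r_*$ we have
$P(-\nabla^2)w=0$. At $r_*$ the functions $u,u',u''$ vanish, while $u'''$
jumps from $-2ab$ to $0$. At the origin $u(0)=0$, so $\nabla^2w=u''/r$
contains no delta function. The second Laplacian produces the term
$-4\pi u''(0)\delta^{(3)}$. Altogether,
\begin{equation}
P(-\nabla^2)w=-4\pi v''(r_*)\,\delta^{(3)}(\vec x)
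+\frac{2ab}{r_*}\,\delta(r-r_*).
\end{equation}
Finally,
\[
v''(r_*)=a\cosh ar_*\sin br_*+b\sinh ar_*\cos br_*<0,
\]
because $\pi<br_*<3\pi/2$. Both weights are therefore positive.
\end{proof}

\end{document}
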